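\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the girth and the number of distinct eigenvalues\\ of regular hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular graph or regular uniform hypergraph with $d+1$ distinct eigenvalues has girth at most $2d+1$. Those of girth $2d$ or $2d+1$, such as Moore graphs and generalized polygons, are extremal for the linear programming bound. By theorems of Feit--Higman, Bannai--Ito, Damerell and Fuglister, they exist only for small $d$, apart from cycles. We show that the obstruction extends far below the extremal girth. Except for cycles, the girth is at most $2d-(\frac14-o(1))\,d/\log_2 d$, uniformly in the degree and the edge size. For a given degree and edge size, it is at most $(2-c)d+5$ with $c>0$. Both bounds are explicit and do not assume distance-regularity. In particular, the head of a distance-regular graph of diameter $D$ and valency at least $3$ is at most $D-(\frac18-o(1))D/\log_2 D$, whatever the valency. The uniform bound is proved by a $2$-adic argument.
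\end{abstract}

\section{Introduction}

Consider a finite connected hypergraph $H=(V,E)$ with $n$ vertices. We assume that $H$ is \emph{$r$-regular} and \emph{$u$-uniform} with $r,u\geq 2$, so that every vertex lies in $r$ edges and every edge has $u$ vertices. Regular graphs are the case $u=2$. The \emph{adjacency matrix} $\A$ has zero diagonal, and for $x\neq y$ its $(x,y)$-entry is the number of edges containing $x$ and $y$. We write $\tau_0>\tau_1>\dots>\tau_d$ for its distinct eigenvalues. The \emph{girth} $g$ of $H$ is the length of a shortest Berge cycle. Put
\[
k=r(u-1),\qquad q=(r-1)(u-1).
\]
Then $\tau_0=k$, and $q=1$ only if $H$ is a cycle.

Cioab\u{a}, Koolen, Mimura, Nozaki and Okuda \cite{CKMNO} extended the linear programming bound (LP bound) of Nozaki \cite{N15} to hypergraphs, and used it to bound the order of $H$ in terms of its second eigenvalue. The hypergraphs attaining their bound have large girth and few eigenvalues. One always has $g\leq 2d+1$. If $g\geq 2d-1\geq 3$, then the point graph of $H$ is distance-regular \cite[Theorem 5.1]{CKMNO} (see \cite{ADF16} for graphs). If $g\geq 2d$, then $H$ is a generalized Moore geometry, and these are the extremal hypergraphs in \cite[Theorem 6.3]{CKMNO}.

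Such objects are rare. Feit and Higman \cite{FH64} bounded the diameter of generalized polygons, and Bannai and Ito \cite{BI73} and Damerell \cite{D73} bounded that of Moore graphs. After work of Damerell and Georgiacodis \cite{DG81}, Fuglister \cite{F87} proved that a generalized Moore geometry with $q\geq 2$ has $d\leq 13$. These theorems hold for all degrees, but they concern only $g\geq 2d$. In another direction, Bang, Dubickas, Koolen and Moulton \cite{BDKM15} proved the Bannai--Ito conjecture. It bounds the diameter of every distance-regular graph of valency at least $3$, but the bound depends on the valency. This leaves two questions.
\begin{enumerate}
\item How close to $2d$ can the girth be when $d$ is large and $r,u$ are arbitrary?
\item For how long can a distance-regular graph of arbitrary valency keep the intersection numbers of an infinite distance-regular graph?
\end{enumerate}
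The length in (2) is called the \emph{head} of the graph. Suzuki conjectured that it is bounded by an absolute constant when the valency is at least $3$ (see \cite{DKT16}). For (1), we know of no earlier bound on $d$ that is independent of the degrees, even when $g=2d-1$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $H$ be a connected $r$-regular $u$-uniform hypergraph with $q\geq 2$, girth $g$ and exactly $d+1$ distinct eigenvalues. Then
\begin{equation}\label{eq:main1}
g\leq 2d+5-\frac{d+2}{4\log_2(d+2)+11}
\end{equation}
and
\begin{equation}\label{eq:main2}
g\leq 2d+5-\frac{d+2}{10^4\log_2 q}.
\end{equation}
\end{theorem}

The classical theorems exclude two values of the girth for large $d$. Inequality \eqref{eq:main1} excludes about $d/(4\log_2 d)$ values, for all degrees at once, in a range where $H$ need not be distance-regular. It gives a corresponding bound for (2), although it does not prove Suzuki's conjecture. In the classical cases our numerical bound on $d$ is weaker than the known ones.

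We use the rationality of the multiplicities, as the classical proofs do. Reduction modulo small primes appears in \cite{DG81,F87}, where the intersection array is known explicitly. Here a growing number of parameters are unknown, and we proceed differently. After a change of variable, the eigenvalues are the roots of a lacunary polynomial, and such roots are well spread out $2$-adically. On the other hand, each of them is a root of some member of a rational pencil of polynomials of small degree, and this confines them to a small $2$-adic set. Counting roots of lacunary polynomials $p$-adically is an idea that we take from Lenstra \cite{L99}. Our count is an elementary form of potential theory on the Berkovich line \cite{BR10}. The proof of \eqref{eq:main2} builds on an idea from \cite{BI87,BDKM15}, namely that the equality of the multiplicities of conjugate eigenvalues restricts their positions on the real line.

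Section~\ref{2} recalls the orthogonal polynomials attached to a hypergraph. In Section~\ref{3}, we derive the lacunary equation and a formula for the multiplicities. We prove \eqref{eq:main1} in Section~\ref{4} and \eqref{eq:main2} in Section~\ref{5}. Section~\ref{6} gives the consequences for distance-regular graphs and for the LP bound, and Section~\ref{7} lists some open problems.

\section{Hypergraphs and orthogonal polynomials}\label{2}

Throughout the paper, $H$ is as in Theorem~\ref{thm:main}. Let $s=u-1$ and $t=r-1$, so that $q=st$ and $k=q+s$. Define
\[
F_0=1,\qquad F_1=x,\qquad F_2=(x-s+1)x-k,
\]
\[
F_{i+1}=(x-s+1)F_i-qF_{i-1}\quad (i\geq 2).
\]
The entries of $F_i(\A)$ count non-backtracking walks of length $i$, and $g$ is the least $i\geq 1$ with $\operatorname{tr}F_i(\A)\neq 0$ \cite[Theorem 4.1 and Corollary 4.3]{CKMNO}.

For an eigenvalue $\tau$, let $\mu(\tau)$ be its multiplicity divided by $n$. We regard $\mu$ as a probability measure, and put
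\[
\Phi(x)=\prod_{i=0}^d(x-\tau_i),\qquad G(x)=\sum_{i=0}^d\frac{\mu(\tau_i)}{x-\tau_i}.
\]
We will use the parameters
\begin{equation}\label{eq:par}
\ell=\left\lfloor\frac{g-1}{2}\right\rfloor,\qquad T=d-\ell,\qquad M=2\ell+1,\qquad N=2T+3.
\end{equation}
They satisfy $M+N=2d+4$ and $g\leq 2d+5-N$. Thus Theorem~\ref{thm:main} will follow from lower bounds on $N$.

For $\ell\geq 2$, let
\[
\mathcal{M}(\xi)=\cfrac{1}{x-\cfrac{k}{x-s+1-\cfrac{q}{\ddots-\cfrac{q}{x-s+1-q\xi}}}},
\]
where $x-s+1$ occurs $\ell-1$ times. This is a fractional linear transformation of $\xi$ with denominator $F_\ell-q\xi F_{\ell-1}$.

\begin{lemma}\label{lem:tail}
We have $T\geq 0$. If $\ell\geq 2$, then there are coprime monic polynomials $A,B\in\Q[x]$, of degrees $T+1$ and $T$ respectively, such that
\[
\Phi=AF_\ell-qBF_{\ell-1},\qquad G=\mathcal{M}(B/A).
\]
\end{lemma}
\begin{proof}
We use standard facts on orthogonal polynomials and continued fractions \cite[Chapters I and III]{C78}. The $F_i$ are orthogonal, with positive norms, for the linear functional that sends $F_0$ to $1$ and every other $F_i$ to $0$. This functional agrees with $\mu$ on polynomials of degree at most $g-1$, and $g-1\geq 2\ell$. Hence $F_0,\dots,F_\ell$ are linearly independent on the support of $\mu$, which gives $\ell\leq d$.

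The monic orthogonal polynomials of $\mu$ satisfy
\[
p_{i+1}=(x-\mathfrak a_i)p_i-\mathfrak b_ip_{i-1}\qquad(0\leq i\leq d),
\]
where $p_{-1}=0$, $p_{d+1}=\Phi$ and $\mathfrak b_1,\dots,\mathfrak b_d>0$. The coefficients are rational because the moments of $\mu$ are. Moreover,
\[
G=1/(x-\mathfrak a_0-\mathfrak b_1/(x-\mathfrak a_1-\dots-\mathfrak b_d/(x-\mathfrak a_d))).
\]
The numbers $\mathfrak a_0,\dots,\mathfrak a_{\ell-1}$ and $\mathfrak b_1,\dots,\mathfrak b_\ell$ depend only on the moments of order at most $2\ell$, so they are the recurrence coefficients of the $F_i$. The lemma follows on writing the remaining continued fraction $1/(x-\mathfrak a_\ell-\dots-\mathfrak b_d/(x-\mathfrak a_d))$ as $B/A$.
\end{proof}

\section{Eigenvalues and their multiplicities}\label{3}

In this section we suppose that $\ell\geq 2$. Introduce a variable $w$ by
\begin{equation}\label{eq:w}
\alpha=\sqrt q\,w,\qquad \beta=\sqrt q\,w^{-1},\qquad x=s-1+\alpha+\beta,
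\end{equation}
and put $\gamma(z)=(z-1)(z+s)$. Then
\begin{equation}\label{eq:F}
(\alpha-\beta)F_i(x)=\alpha^{i-1}\gamma(\alpha)-\beta^{i-1}\gamma(\beta)\qquad(i\geq 1),
\end{equation}
since this holds for $i=1,2$ and both sides satisfy the same recurrence. Define
\[
P(w)=w^T\gamma(\alpha)\bigl(A(x)-\beta B(x)\bigr),\qquad P^*(w)=w^NP(1/w).
\]
The terms in $w^{-T-1}$ cancel in $A-\beta B$. Hence $P$ is a polynomial of degree $N$ with real algebraic coefficients. Finally, put
\[
\Psi(w)=w^MP(w)-P^*(w).
\]

\begin{lemma}\label{lem:roots}
The $2d+4$ roots of $\Psi$, counted with multiplicity, are $1$, $-1$ and, for each eigenvalue $\tau$, the two solutions $w,w^{-1}$ of $x=\tau$. If $M>N$, then for every prime $p$ and every extension of the $p$-adic valuation to $\overline{\Q}$, at least $M-N$ of these roots have valuation $0$.
\end{lemma}
\begin{proof}
By \eqref{eq:F} and $\alpha\beta=q$,
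\begin{equation}\label{eq:den}
(\alpha-\beta)(F_\ell-q\xi F_{\ell-1})=\alpha^{\ell-1}\gamma(\alpha)(1-\beta\xi)-\beta^{\ell-1}\gamma(\beta)(1-\alpha\xi).
\end{equation}
Taking $\xi=B/A$ and multiplying by $w^{d+2}A$, we obtain
\[
w^{d+2}(\alpha-\beta)\Phi(x)=q^{(\ell-1)/2}\,\Psi(w).
\]
This proves the first assertion. The polynomials $P$ and $P^*$ have the same coefficients in reverse order. If $M>N$, the least valuation of a coefficient of $\Psi$ is therefore attained both at an exponent at most $N$ and at an exponent at least $M$. So the Newton polygon of $\Psi$ has a horizontal side of length at least $M-N$.
\end{proof}

Define the rational functions
\[
R(w)=\frac{w^MP(w)}{P^*(w)},\qquad \Lambda(w)=\frac{wR'(w)}{R(w)},\qquad W(w)=-\frac{k(\alpha-\beta)^2}{\gamma(\alpha)\gamma(\beta)}.
\]

\begin{proposition}\label{prop:mult}
Let $w$ be a root of $\Psi$ with $w\neq\pm1$ and $P(w)P^*(w)\neq 0$, and let $\tau$ be the corresponding eigenvalue. Then $\mu(\tau)\Lambda(w)=W(w)$.
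\end{proposition}
\begin{proof}
Both $1/\alpha$ and $1/\beta$ are fixed by $\xi\mapsto 1/(x-s+1-q\xi)$. Hence
\[
\mathcal{M}(1/\alpha)=\frac{1}{x-k/\alpha}=\frac{\alpha}{\gamma(\alpha)},\qquad \mathcal{M}(1/\beta)=\frac{\beta}{\gamma(\beta)}.
\]
The fractional linear transformation
\[
\mathcal{R}(\xi)=\frac{\alpha^{\ell-1}\gamma(\alpha)(1-\beta\xi)}{\beta^{\ell-1}\gamma(\beta)(1-\alpha\xi)}
\]
sends $1/\alpha$ to $\infty$ and $1/\beta$ to $0$. By \eqref{eq:den}, it sends the pole of $\mathcal{M}$ to $1$. These three values determine $\mathcal{M}\circ\mathcal{R}^{-1}$. Since $\mathcal{R}(B/A)=R$, we obtain the identity of rational functions
\[
G=\frac{1}{R-1}\left(\frac{\alpha R}{\gamma(\alpha)}-\frac{\beta}{\gamma(\beta)}\right).
\]
At the given root we have $R=1$ and $\gamma(\alpha)\gamma(\beta)\neq 0$. There the expression in parentheses equals $-k(\alpha-\beta)/(\gamma(\alpha)\gamma(\beta))$, which is nonzero. Also $w\,dx/dw=\alpha-\beta\neq 0$, so $dR/dx=\Lambda/(\alpha-\beta)$ at this root. The result follows because $G$ has a simple pole at $\tau$ with residue $\mu(\tau)$.
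\end{proof}

Clearing denominators in $\Lambda$ and $W$ gives
\begin{align*}
\Omega&=PP^*\Lambda=MPP^*+w\bigl(P'P^*-P(P^*)'\bigr),\\
\Upsilon&=PP^*W=-k\,w^N(\alpha-\beta)^2(A-\beta B)(A-\alpha B).
\end{align*}
Both are polynomials in $w$ of degree at most $2N$.

\begin{corollary}\label{cor:pencil}
Every root of $\Psi$ is a root of $a\Omega+b\Upsilon$ for some $(a,b)\in\Q^2\setminus\{(0,0)\}$. If $M>6N$, then $\Omega$ and $\Upsilon$ are linearly independent over $\overline{\Q}$.
\end{corollary}
\begin{proof}
Let $\Psi(w)=0$. If $w=\pm1$, then $\Upsilon(w)=0$. If one of $P(w)$ and $P^*(w)$ vanishes, then both do, and $\Omega(w)=0$. In every other case $\mu(\tau)\Omega(w)=\Upsilon(w)$, and $\mu(\tau)$ is rational.

Clearly $\Upsilon\neq0$. Suppose that $\Omega=c\Upsilon$, so that $\Lambda=cW$. We have $\Lambda(0)\geq M$ and $W(0)=r$, whence $c\geq M/r$. The residue of $\Lambda\,dw/w=dR/R$ at any finite nonzero point has absolute value at most $N$. The residue of $W\,dw/w$ at the point $\alpha=1$ is $-(q-1)/u$. Therefore
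\[
M\leq \frac{ru}{q-1}\,N=\frac{(s+1)(t+1)}{st-1}\,N\leq 6N,
\]
where we used $st\geq 2$.
\end{proof}

\section{A bound independent of the degrees}\label{4}

Fix an embedding of $\overline{\Q}$ in $K=\overline{\Q}_2$, and let $v$ be the valuation of $K$ with $v(2)=1$. A \emph{unit} is an element of valuation $0$. For $a\in K$, $\rho\geq 0$ and a nonzero polynomial $f=\sum_jf_j(w-a)^j$ over $K$, put
\[
v_{a,\rho}(f)=\min_j\bigl(v(f_j)+j\rho\bigr),\qquad v(f)=v_{0,0}(f).
\]
Each $v_{a,\rho}$ is a valuation on $K[w]$ by Gauss's lemma, and $v_{a,\rho}(f')\geq v_{a,\rho}(f)-\rho$. If $a$ is a unit, then factoring $f$ gives
\begin{equation}\label{eq:U}
v_{a,\rho}(f)=v(f)+U_f(a,\rho),\qquad U_f(a,\rho)=\sum_z\min\{\rho,\,v(a-z)\},
\end{equation}
where $z$ runs over the unit roots of $f$. Roots are always counted with multiplicity. Throughout this section, $L=\log_2(M+N)$.

\begin{lemma}\label{lem:wr}
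Suppose that $M>N$. For every unit $a$ and every $\rho>0$,
\[
U_\Psi(a,\rho)\leq U_\Omega(a,\rho)+L+\rho.
\]
\end{lemma}
\begin{proof}
Multiplying $P$ by a constant, we may assume that $v(P)=v(P^*)=v(\Psi)=0$. We first show that $v(\Omega)\leq L$. Let $i$ and $j$ be the numbers of roots of positive valuation of $P$ and $P^*$, respectively. Let $\delta>0$ be smaller than all these positive valuations. We have
\[
\frac{\Omega}{PP^*}=M+\sum_{P(z)=0}\frac{w}{w-z}-\sum_{P^*(z)=0}\frac{w}{w-z}.
\]
Expand each term as a Laurent series converging for $v(w)=\delta$. The valuation $v_{0,\delta}$ extends to such series by the same formula. The constant term of $w/(w-z)$ is $1$ if $v(z)>0$, and $0$ otherwise. Hence the constant term of $\Omega/(PP^*)$ is the integer $M+i-j$, which lies between $1$ and $M+N$. It follows that $\Omega\neq 0$ and
\[
v_{0,\delta}(\Omega)-v_{0,\delta}(PP^*)\leq v(M+i-j)\leq L.
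\]
Letting $\delta\to0$ gives $v(\Omega)\leq L$.

Next, $w^{M-1}\Omega=\Psi'P^*-\Psi(P^*)'$. Since $v_{a,\rho}(w)=0$ and $v_{a,\rho}(P^*)\geq 0$, this implies $v_{a,\rho}(\Omega)\geq v_{a,\rho}(\Psi)-\rho$. Now apply \eqref{eq:U}.
\end{proof}

The next result says that a polynomial of small degree cannot be $2$-adically small at many roots of $\Psi$.

\begin{proposition}\label{prop:count}
Suppose that $M>N$. Let $f\in K[w]$ be nonzero of degree at most $m$, and let $\varepsilon>0$. Then the set
\[
S=\{a\in K: v(a)=0,\ v(f(a))\geq v(f)+\varepsilon\}
\]
contains at most $2N+m(1+L/\varepsilon)$ roots of $\Psi$.
\end{proposition}
\begin{proof}
For a unit $a$, the function $\rho\mapsto U_f(a,\rho)$ is continuous, piecewise linear and nondecreasing. It starts at $0$ and has limit $v(f(a))-v(f)$. So for $a\in S$ there is a least $\rho(a)>0$ with $U_f(a,\rho(a))=\varepsilon$. The disc
\[
D(a)=\{y\in K: v(y-a)\geq\rho(a)\}
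\]
is contained in $S$, and it contains a root of $f$ by the minimality of $\rho(a)$. Suppose that $D(a)$ meets $D(a')$ and that $\rho(a)\geq\rho(a')$. Then $U_f(a,\rho(a'))=U_f(a',\rho(a'))=\varepsilon$, so $\rho(a)=\rho(a')$ and the two discs coincide.

Thus $S$ is a disjoint union of at most $m$ discs $D_i=D(a_i)$. Let $\rho_i=\rho(a_i)$, and let $m_i$ be the number of roots of $f$ in $D_i$. Then $\sum_i m_i\leq m$ and $m_i\rho_i\leq\varepsilon$. For a unit $y$, define
\[
\chi(y)=\sum_im_i\min\{\rho_i,\,v(y-a_i)\}\geq 0.
\]
Every unit root of $f$ lies in some $D_i$. Moreover, if $z\in D_i$ and $y\notin D_i$, then $v(y-z)=v(y-a_i)<\rho_i$. It follows that
\[
\chi(y)=U_f(y,\rho_j)=\varepsilon\quad\text{if } y\in D_j,\qquad
\chi(y)=v(f(y))-v(f)<\varepsilon\quad\text{if } y\notin S.
\]
For any nonzero polynomial $Q$, interchanging the summations shows that $\sum_im_iU_Q(a_i,\rho_i)$ is the sum of $\chi$ over the unit roots of $Q$. If $S$ contains $\nu$ roots of $\Psi$, then Lemma~\ref{lem:wr} gives
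\[
\varepsilon\nu\leq\sum_im_iU_\Psi(a_i,\rho_i)\leq\sum_im_i\bigl(U_\Omega(a_i,\rho_i)+L+\rho_i\bigr)\leq 2N\varepsilon+mL+m\varepsilon.\qedhere
\]
\end{proof}

A pencil over $\Q_2$ is well approximated by three of its members.

\begin{lemma}\label{lem:three}
Let $\mathcal{P}\subset K[w]$ be a $2$-dimensional vector space over $\Q_2$. There are nonzero $f_1,f_2,f_3\in\mathcal{P}$ with the following property. If a unit $y$ is a root of a nonzero member of $\mathcal{P}$, then $v(f_i(y))\geq v(f_i)+\varepsilon_i$ for some $i$, where $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(1,1,\frac12)$.
\end{lemma}
\begin{proof}
Take a basis $e_1,e$ of $\mathcal{P}$. As $\Q_2$ is locally compact, $v$ attains its maximum on $e+\Q_2e_1$ at some $e_2$. Then
\[
v(ae_1+be_2)=\min\{v(ae_1),v(be_2)\}\qquad(a,b\in\Q_2).
\]
After multiplying $e_2$ by a power of $2$, and exchanging $e_1$ and $e_2$ if necessary, we may assume that $0\leq v(e_2)-v(e_1)\leq\frac12$. Put $f_1=e_1$, $f_2=e_1+e_2$ and $f_3=e_2$. Every nonzero member of $\mathcal{P}$ is proportional to one of
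\[
f_1+2be_2,\qquad f_2+2be_2,\qquad f_3+2be_1
\]
with $b\in\Z_2$. Each of these has the form $f_i+e'$ with $v(e')\geq v(f_i)+\varepsilon_i$. At a unit root $y$ of $f_i+e'$ we have $v(f_i(y))=v(e'(y))\geq v(e')$.
\end{proof}

We can now prove the first part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:uniform}
With the notation \eqref{eq:par},
\[
N\geq\frac{d+2}{4\log_2(d+2)+11}.
\]
In particular, \eqref{eq:main1} holds.
\end{theorem}
\begin{proof}
If $M\leq 6N$, then $N\geq(2d+4)/7$ and there is nothing to prove. Suppose that $M>6N$. Then $\ell\geq 2$, since $N\geq3$. By Corollary~\ref{cor:pencil}, the space $\mathcal{P}=\Q_2\Omega+\Q_2\Upsilon$ has dimension $2$, and every root of $\Psi$ is a root of a nonzero member of $\mathcal{P}$. By Lemma~\ref{lem:roots}, at least $M-N$ of these roots are units. Apply Proposition~\ref{prop:count} with $m=2N$ to each of the three polynomials in Lemma~\ref{lem:three}. We obtain
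\[
M-N\leq\sum_{i=1}^3\left(4N+\frac{2NL}{\varepsilon_i}\right)=12N+8NL.
\]
Hence $2d+4=M+N\leq N(8L+14)$. Substituting $L=1+\log_2(d+2)$ completes the proof.
\end{proof}

\begin{remark}
The hypothesis $q\geq2$ was used only for the linear independence in Corollary~\ref{cor:pencil}. It is necessary, because every cycle has $g\geq 2d$.
\end{remark}

\section{A linear bound for given degrees}\label{5}

We now study the eigenvalues on the real line. Suppose that $M_0=M-N$ is positive, so that $\ell\geq 2$. Let $w=e^{\mathrm{i}\varphi}$ with $0<\varphi<\pi$. Then $x=s-1+2\sqrt q\cos\varphi$ is real, while $\alpha$ and $\beta$ are not. As $A$ and $B$ are coprime, $P(w)\neq0$. Since $P$ has real coefficients, we can write $R(w)=e^{\mathrm{i}\Theta(\varphi)}$ with $\Theta$ real and smooth, and
\[
\Theta'=\Lambda=M_0+\Lambda_0,\qquad \Lambda_0=2\sum_{P(z)=0}\operatorname{Re}\frac{w}{w-z}.
\]
By Lemma~\ref{lem:roots}, $x$ is an eigenvalue if and only if $\Theta(\varphi)\in2\pi\Z$. In that case we call $\varphi$ its \emph{angle}. An eigenvalue is \emph{ordinary} if it has an angle and $|\Lambda_0|\leq M_0/2$ at this angle.

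\begin{lemma}\label{lem:ordinary}
For $0<\eta\leq\pi$, at least $M_0\eta/(2\pi)-11N$ ordinary eigenvalues have angle less than $\eta$. At most $12N$ of the distinct eigenvalues are not ordinary.
\end{lemma}
\begin{proof}
For $|w|=1$ we have
\[
2\operatorname{Re}\frac{w}{w-z}=1+\frac{1-|z|^2}{|w-z|^2}.
\]
The last term is zero or a Poisson kernel up to sign. Hence $\int_0^\pi|\Lambda_0|\,d\varphi\leq4\pi N$, and the set $X$ of angles with $|\Lambda_0|>M_0/2$ has measure at most $8\pi N/M_0$. Therefore
\[
\int_{(0,\eta)\setminus X}\Theta'\,d\varphi\geq M_0\eta-12\pi N.
\]
The function $\Lambda$ is rational in $w$ of degree at most $2N$. So $(0,\eta)\setminus X$ is, up to finitely many points, a union of at most $4N+1$ intervals, and $\Theta$ increases on each of them. They contain at least $M_0\eta/(2\pi)-6N-(4N+1)$ points with $\Theta\in2\pi\Z$. This proves the first assertion. The second follows by taking $\eta=\pi$, since $d+1=M_0/2+N-1$.
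\end{proof}

\begin{theorem}\label{thm:linear}
With the notation \eqref{eq:par}, $N\geq(d+2)/(10^4\log_2q)$. In particular, \eqref{eq:main2} holds.
\end{theorem}
\begin{proof}
We may assume that $M_0>0$. For $w=e^{\mathrm{i}\varphi}$,
\[
W=\frac{4qr\sin^2\varphi}{(q+1-2\sqrt q\cos\varphi)(s+t+2\sqrt q\cos\varphi)}.
\]
Since $q\geq 2$, the first factor of the denominator lies between $q/12$ and $3q$. The second is at most $2(s+t)$, and it is at least $s+t$ when $\varphi\leq\pi/2$. With $\kappa=r/(s+t)$, we obtain
\[
W\geq\tfrac23\kappa\sin^2\varphi\quad(0<\varphi<\pi),\qquad W\leq48\kappa\sin^2\varphi\quad(0<\varphi\leq\pi/2).
\]

For an eigenvalue $\tau$, put
\[
y(\tau)=\frac{(\tau-s+1)^2}{q}-4=(w-w^{-1})^2,
\]
where $w$ corresponds to $\tau$ under \eqref{eq:w}. Since $|\tau-s+1|\leq k+s\leq3q$, we have $|y(\tau)|\leq9q$. Let $\eta=1/50$, and let $Z$ be the set of eigenvalues $\tau$ such that
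\[
\mu(\tau)\leq96\kappa\eta^2/M_0\qquad\text{and}\qquad y(\tau)\neq0.
\]
Algebraically conjugate eigenvalues have the same multiplicity. Hence $Y=\prod_{\tau\in Z}y(\tau)$ is a nonzero rational number.

By Proposition~\ref{prop:mult}, an ordinary eigenvalue satisfies $2W/(3M_0)\leq\mu(\tau)\leq2W/M_0$. It follows that every ordinary eigenvalue of angle less than $\eta$ belongs to $Z$. It also follows that every ordinary eigenvalue in $Z$ satisfies
\[
|y(\tau)|=4\sin^2\varphi\leq864\eta^2<\tfrac12.
\]
Lemma~\ref{lem:ordinary} now gives
\begin{equation}\label{eq:Y}
|Y|\leq(9q)^{12N}\,2^{11N-M_0/(100\pi)}.
\end{equation}

Fix a prime $p$ and an extension of the $p$-adic valuation to $\overline{\Q}$. By Lemma~\ref{lem:roots}, at most $2N$ roots of $\Psi$ have nonzero valuation, and they come in pairs $w,w^{-1}$. So $y(\tau)$ has negative valuation for at most $N$ eigenvalues $\tau$. Moreover, $qy(\tau)$ is always an algebraic integer. As $p$ was arbitrary, $q^NY$ is a nonzero integer, and $|Y|\geq q^{-N}$. Comparing this with \eqref{eq:Y}, we get
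\[
\frac{M_0}{100\pi}\leq N(11+12\log_29+13\log_2q)\leq63N\log_2q.
\]
Thus $2d+4=M_0+2N\leq2\cdot10^4N\log_2q$.
\end{proof}

\section{Distance-regular graphs and equality in the LP bound}\label{6}

We first apply Theorem~\ref{thm:uniform} to the hypergraphs of \cite[Theorem 5.1]{CKMNO}.

\begin{corollary}\label{cor:207}
If $H$ is not a cycle and $g\geq2d-1$, then $d\leq207$. More generally, if $g\geq 2d-j$ with $j\geq2$, then $d=O(j\log j)$ with an absolute implied constant.
\end{corollary}
\begin{proof}
If $g\geq2d-1$, then $\ell\geq d-1$ and $N\leq5$. The function $z/(4\log_2z+11)$ is increasing for $z\geq2$ and exceeds $5$ at $z=210$. The second assertion follows from \eqref{eq:main1}.
\end{proof}

Let $\Gamma$ be a distance-regular graph with intersection numbers $a_i,b_i,c_i$ (see \cite{BCN89}). Its head is the largest $j$ such that $(c_i,a_i,b_i)=(1,a_1,b_1)$ for $1\leq i\leq j$.

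\begin{corollary}\label{cor:drg}
Let $\Gamma$ be a distance-regular graph of valency at least $3$, diameter $D$ and head $j\geq2$. Then
\[
2(D-j)+3\geq\frac{D+2}{\min\{4\log_2(D+2)+11,\ 10^4\log_2b_1\}}.
\]
\end{corollary}
\begin{proof}
Since $c_2=1$, each edge of $\Gamma$ lies in a unique maximal clique, which has $u=a_1+2$ vertices. These cliques form a regular $u$-uniform hypergraph $H$ with the same adjacency matrix as $\Gamma$. It has $d=D$ and $q=b_1\geq2$. The recurrence coefficients of $\mu$ are $\mathfrak a_i=a_i$ and $\mathfrak b_i=b_{i-1}c_i$, and for $i\leq j$ they agree with those of the $F_i$. Hence $\operatorname{tr}F_i(\A)=0$ for $1\leq i\leq2j$, so $\ell\geq j$. Now apply Theorems~\ref{thm:uniform} and~\ref{thm:linear}.
\end{proof}

In particular, Suzuki's conjecture holds for any family of distance-regular graphs in which $D-j=o(D/\log D)$ as $D\to\infty$.

We turn to the LP bound. Let $f=\sum_{i=0}^mf_iF_i$ satisfy $f_0>0$, $f_i\geq0$ for all $i$, and $f\leq0$ on $[-r,\theta]$. The eigenvalues of $H$ are at least $-r$. By \cite[Theorem 4.4]{CKMNO}, if $\tau_1\leq\theta$, then $n\leq f(k)/f_0$. Equality forces $f(\tau_i)=0$ for $1\leq i\leq d$ and $f_i\operatorname{tr}F_i(\A)=0$ for $1\leq i\leq m$. The next result shows that a sharp polynomial of large degree must have a vanishing coefficient well below its leading term.

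\begin{corollary}
Suppose that some $H$ with $q\geq 2$ and $\tau_1\leq\theta$ has $n=f(k)/f_0$. If $f_1,\dots,f_j$ are all positive, then
\[
j\leq m+6-\frac{m+6}{8\log_2(m+6)+14}.
\]
\end{corollary}
\begin{proof}
The conditions for equality give $g\geq j+1$. Every root of $f$ in $(-r,\theta)$ has even multiplicity, so $2d-2\leq m$. The right side of \eqref{eq:main1} is increasing in $d$, and we substitute $d\leq m/2+1$.
\end{proof}

\section{Concluding remarks}\label{7}

We have shown that, apart from cycles, the girth of a regular uniform hypergraph with $d+1$ distinct eigenvalues falls short of $2d$ by an almost linear amount when $d$ is large. The logarithm in \eqref{eq:main1} comes from a single step, the bound on the $2$-adic valuation of $M+i-j$ in Lemma~\ref{lem:wr}. Inequality \eqref{eq:main2} removes it when the degrees are bounded.

\begin{problem}
Is there an absolute constant $c>0$ such that $g\leq(2-c)d+O(1)$ whenever $q\geq2$?
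\end{problem}

Our method needs the pencil in Corollary~\ref{cor:pencil} to have much smaller degree than $\Psi$. It gives no information when $d\geq g$, and so it does not reach Suzuki's conjecture in general.

\begin{problem}
Does $d/g$ tend to infinity with $g$, uniformly over all regular uniform hypergraphs with $q\geq2$?
\end{problem}

The bound in Corollary~\ref{cor:207} is unlikely to be sharp.

\begin{problem}
Determine all $d$ for which there is a regular uniform hypergraph with $q\geq2$ and $g=2d-1$.
\end{problem}

\end{document}
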